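\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\mm}{\mathbf m}
\newcommand{\ct}{\mathcal T}
\newcommand{\ck}{\mathcal K}
\newcommand{\cf}{\mathcal F}
\newcommand{\wck}{\widehat{\mathcal K}}
\newcommand{\ckh}{\mathcal K^{\mathrm{height}}_h}
\newcommand{\ckn}{\mathcal K^{\mathrm{node}}_\delta}
\newcommand{\cknr}{\mathcal K^{\mathrm{node},*}_\delta}
\newcommand{\ckm}{\mathcal K^{\mathrm{mass}}_r}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\rR}{\mathrm R}
\newcommand{\rC}{\mathrm C}
\newcommand{\Br}{\mathrm{Br}_\infty}
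\newcommand{\ind}{\mathbf 1}
\newcommand{\dlgh}{d_{\mathrm{LGH}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Conditioned L\'evy trees and the Kesten tree]{A short proof of the couplings between conditioned L\'evy trees and the Kesten tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Delmas have shown that a (sub-)critical L\'evy tree with given height, given maximal vertex size or given total mass is a modification of the Kesten tree, and they have deduced its local limit. We prove their three theorems, under the same hypotheses, from one elementary lemma which describes the two pieces of a L\'evy tree cut at a vertex. Williams' decomposition and the decomposition at the largest vertex, on which the original proofs rest, are obtained along the way.
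\end{abstract}

\maketitle

\section{Introduction}

Seen from its root, a critical Bienaym\'e--Galton--Watson tree conditioned to be large is close to Kesten's size-biased tree~\cite{Kes}, for most of the usual meanings of ``large''; see~\cite{Jan,AD14}. The L\'evy trees of~\cite{DL02,DL05} behave in the same way~\cite{Duq,He}. Their limit $\ck$, also called the Kesten tree, is a half-line (the spine) carrying a Poisson family of compact trees.

Abraham and Delmas~\cite{AD26} recently explained these limits by exact representations. They treat a L\'evy tree $\ct$ under its excursion measure $\N$, conditioned on the value of:
\begin{enumerate}[(i)]
\item its height $\bH$,
\item the maximal size $\Delta$ of its vertices,
\item its total mass $\sigma$.
\end{enumerate}
In each case they build the conditioned tree from $\ck$, and the local convergence can be read on the construction. The three proofs are separate. The first starts from Williams' decomposition~\cite{AD09}. The second starts from the description of the conditioned tree in~\cite{ADN}, and goes through two auxiliary branching mechanisms and a Girsanov transformation. The third matches two Laplace transforms.

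Our aim is to give one short proof of all three. Apart from the basic properties listed in Section~\ref{sec:levy}, it uses a single fact about L\'evy trees: the classical Bismut decomposition along the branch leading to a typical leaf~\cite{DL05}. This fact involves no conditioning, and it is also an input of~\cite{AD26}. No result of~\cite{AD26,AD09,ADN} is used in our proofs.

The idea is the following. A sum over vertices $y$ becomes an integral over typical leaves once each term is spread over the mass lying above $y$. Bismut's decomposition then shows that the parts below and above $y$ are independent, and that the part below is an initial piece of $\ck$ (Lemma~\ref{lem:cut}). To say that $y$ is below the highest leaf, or that $y$ is the largest vertex, is to forbid some atoms of the Poisson measure of $\ck$. Forbidding atoms of a Poisson measure amounts to erasing them, and this gives (i) and (ii). For (iii), the part above $y$ must supply the missing mass, and its density is the factor in the Doob transform. No normalizing constant has to be computed.

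This use of a marked leaf is the size-biasing method of~\cite{LPP}. A mass-biased form of the first identity of Lemma~\ref{lem:cut} appears in~\cite[Lemma~6.1]{ADN22}, and the second identity is close to the decomposition along large vertices of~\cite{ADN}. A Bismut decomposition is also a step towards Williams' decomposition in~\cite{DH}, for quadratic superprocesses. The statements and constructions below are those of~\cite{AD26}, as is the way of passing from the couplings to the limits. What is new is the derivation of the couplings.

Throughout, the branching mechanism $\psi$ satisfies Grey's condition and $\alpha=\psi'(0)\ge0$. Limits are taken for the local Gromov--Hausdorff distance $\dlgh$. ``Given $Z=z$'' refers to a regular conditional distribution. Our versions are defined for every admissible value of $z$, and they coincide with those of~\cite{AD26}; see Remarks~\ref{rem:height} and~\ref{rem:node}.

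\subsection{Conditioning on a large height}
Let $\ckh$ be what remains of $\ck$ when the spine is stopped at level $h$ and the grafted trees which exceed level $h$ are erased. The following statement gathers Theorem~\ref{th:height} and Proposition~\ref{prop:height}.

\begin{theo*}[Height]
Given $\bH=h$, the L\'evy tree pointed at its unique highest vertex is distributed as $\ckh$ pointed at $h$. As $h\to\infty$, the trees $\ckh$ increase and converge a.s.\ to $\ck$. Hence the conditioned tree converges in distribution to $\ck$.
\end{theo*}

The first assertion is equivalent to Williams' decomposition~\cite{AD09}. The limit under the conditioning $\{\bH>h\}$ is in~\cite{Duq}.

\subsection{Conditioning on a large maximal vertex size}
Stop the spine of $\ck$ at the first grafted tree which has a vertex of size at least $\delta$, or at an independent exponential level of rate $\alpha$ if that comes first. Call $H_\delta$ this level and $\cknr$ the part of $\ck$ below the spine vertex $H_\delta$. To get $\ckn$, graft at $H_\delta$ an independent L\'evy forest whose root has size $\delta$ and which has no larger vertex. Theorem~\ref{th:node} and Proposition~\ref{prop:node} contain the next statement.

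\begin{theo*}[Maximal vertex size]
Suppose that the L\'evy measure of $\psi$ has no atom and has unbounded support. Given $\Delta=\delta>0$, the L\'evy tree has a unique vertex of size $\delta$. Pointed at this vertex, it is distributed as $(\ckn,H_\delta)$, and the part below this vertex is distributed as $\cknr$. If $\alpha=0$, the increasing family $\cknr$ and the family $\ckn$ converge a.s.\ to $\ck$ as $\delta\to\infty$. Hence the conditioned tree converges in distribution to $\ck$.
\end{theo*}

This limit was first obtained in~\cite{ADN}, and in~\cite{He} for the conditioning $\{\Delta>\delta\}$.

\subsection{Conditioning on a large total mass}
The masses of the trees grafted on the spine of $\ck$ are the jumps of a subordinator $S$. Replace $S$ by its Doob transform absorbed at $r$, in the sense of~\cite{KRS}, and keep the law of each grafted tree given its mass. This defines $\ckm$. Theorem~\ref{th:mass} and Proposition~\ref{prop:mass} give the following.

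\begin{theo*}[Total mass]
Suppose that $\sigma$ has a continuous density $f_\sigma$ on $(0,\infty)$ under $\N$. Given $\sigma=r$, the L\'evy tree pointed at a uniform leaf is distributed as $\ckm$ pointed at the end of its spine. If moreover $\alpha=0$ and $r\mapsto rf_\sigma(r)$ is non-increasing, the conditioned tree converges in distribution to $\ck$ as $r\to\infty$.
\end{theo*}

\section{Notation and tools}

\subsection{Real trees}
Let $\T$ be the space of compact real trees $t$ with a root $\varrho$ and a finite measure $\mm$, up to isometry; see~\cite[Section~2]{AD13}. We write $|x|$ for the level of a vertex $x$ (its distance to $\varrho$), $\bH(t)=\max_x|x|$ for the height and $\sigma(t)=\mm(t)$ for the mass. The relation $y\prec x$ means that $y$ is a strict ancestor of $x$. Let $\Br(t)$ be the set of vertices of infinite degree, and $t(a)$ the set of vertices at level $a$ which have a strict descendant. Both sets are countable.

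Cutting $t$ at $y$ produces two trees. The upper part $t_y^+$ consists of $y$ and its descendants, and is rooted at $y$. The lower part $t_y^-$ is $t$ without the strict descendants of $y$, and is pointed at $y$. Conversely, $s\circledast t$ is obtained by grafting the root of $t$ at the distinguished vertex of $s$, and $t\vee t'$ by gluing $t$ and $t'$ at their roots. Measures are restricted when cutting and added when grafting. We refer to~\cite{ADH} for the measurability of such operations.

For a locally compact tree, let $\rR_a(t)=\{x\in t:|x|\le a\}$. The only property of the distance $\dlgh$ of~\cite{ADH} that we need is:
\begin{equation}\label{eq:lgh}
\rR_a(t)=\rR_a(t')\quad\Longrightarrow\quad \dlgh(t,t')\le\re^{-a}.
\end{equation}

\subsection{Spines}
Let $\Sp$ be the set of pairs $(\zeta,\omega)$, where $\zeta\in(0,\infty]$ and $\omega=\sum_i\delta_{(h_i,t_i)}$ is a point measure on $[0,\zeta)\times\T$. Such a pair describes a massless segment of length $\zeta$, pointed at its end if $\zeta<\infty$, with $t_i$ grafted at level $h_i$. A L\'evy tree pointed at a leaf $x$ is identified with an element of $\Sp$: here $\zeta=|x|$, and $t_i$ is all that branches off the ancestral line of $x$ at level $h_i$.

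For $0<a<\zeta$, let $\rC_a$ be the part below the spine vertex at level $a$, that is, the pair $(a,\omega|_{[0,a)\times\T})$. As for any process with a lifetime, the events $\{\zeta>a,\ \rC_a\in B\}$ are stable under intersection and generate the $\sigma$-field of $\Sp$. In the sequel, $f$, $F$ and $G$ denote arbitrary non-negative measurable functions.

\begin{lem}\label{lem:id}
Let $Q$ be a measure on $\Sp$. Let $Z:\Sp\to(0,\infty)$ be measurable, with a law $\eta$ under $Q$ which is finite on compact subsets of $(0,\infty)$. A probability kernel $(P_z)$ is a version of $Q[\,\cdot\,|Z=z]$ as soon as, for all $a>0$:
\[
Q\big[f(Z)F(\rC_a);\,\zeta>a\big]=\int\eta(\rd z)\,f(z)\,P_z\big[F(\rC_a);\,\zeta>a\big].
\]
\end{lem}

\begin{proof}
For compact $I\subset(0,\infty)$, the finite measures $Q[\,\cdot\,;Z\in I]$ and $\int_I\eta(\rd z)P_z$ have the same mass and agree on the above events. So they are equal.
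\end{proof}

We also use two standard properties of a Poisson measure $\Pi$ with intensity $\mu$; see~\cite[Chapters~4 and~5]{LP}.
\begin{itemize}
\item \emph{Erasure.} The restrictions of $\Pi$ to a set $B$ and to its complement are independent. In particular:
\[
\E[F(\Pi);\,\Pi(B)=0]=\re^{-\mu(B)}\,\E[F(\Pi|_{B^c})].
\]
\item \emph{Mecke's formula.} $\E\big[\sum_{z\in\Pi}G(z,\Pi)\big]=\int\mu(\rd z)\,\E[G(z,\Pi+\delta_z)]$.
\end{itemize}

\subsection{The L\'evy tree}\label{sec:levy}
We fix a branching mechanism:
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(\re^{-\lambda r}-1+\lambda r)\,\pi(\rd r),
\]
where $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\,\pi(\rd r)<\infty$. We assume Grey's condition $\int^\infty\rd\lambda/\psi(\lambda)<\infty$, which implies infinite variation. The excursion measure $\N$ of the L\'evy tree is a $\sigma$-finite measure on $\T$ with the following properties~\cite{DL02,DL05}.
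\begin{enumerate}[(i)]
\item $\N$-a.e., the root has degree one, and $\mm$ is diffuse and carried by the leaves. Moreover $\mm$ has full support, being the image of Lebesgue measure by a continuous map from $[0,\sigma]$ onto $\ct$.
\item The function $c(h)=\N[\bH>h]$ is finite and continuous on $(0,\infty)$, with $c(0+)=\infty$. Thus $\bH$ has no atom under $\N$.
\item $\N[1-\re^{-\lambda\sigma}]=\psi^{-1}(\lambda)$ for $\lambda>0$.
\end{enumerate}

Let $n(y,\varepsilon)$ be the number of components of $t_y^+\setminus\{y\}$ which reach above level $|y|+\varepsilon$. The \emph{size} of $y$ is $\Delta_y=\limsup_{\varepsilon\to0}n(y,\varepsilon)/c(\varepsilon)$, and $\Delta(t)=\sup_{y\in t}\Delta_y$. The size of $y$ does not change if finitely many of these components are added, removed or modified. In particular it vanishes outside $\Br(t)$, and a cut at $y$ preserves the sizes of all other vertices.

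For $r>0$, let $\P_r$ be the law of the forest $\ct=\bigvee_j\ct_j$, where the $\ct_j$ are the atoms of a Poisson measure with intensity $r\N$. Under $\P_r$, we have $0<\sigma<\infty$, the root has infinite degree, and its size is $r$ by the law of large numbers.

\subsection{The Kesten tree}
Let $(h_i,\ct_i)_{i\in I}$ be the atoms of a Poisson measure on $\R_+\times\T$ with intensity $\rd h\,\bN[\rd t]$, where:
\begin{equation}\label{eq:bN}
\bN=2\beta\,\N+\int_{(0,\infty)}r\,\pi(\rd r)\,\P_r.
\end{equation}
The Kesten tree $\ck$ is the half-line with each $\ct_i$ grafted at $h_i$. We write $\wck_h=\rC_h(\ck)$ for the segment $[0,h]$, pointed at $h$, with the trees $\ct_i$ such that $h_i<h$. It is compact and has finite mass, because $\bN[\bH>\varepsilon]=\psi'(c(\varepsilon))-\alpha$ and $\bN[1-\re^{-\lambda\sigma}]=\psi'(\psi^{-1}(\lambda))-\alpha$ are finite.

Let $\bM$ be the law of the L\'evy tree pointed according to its mass measure:
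\[
\bM[F]=\N\Big[\int_\ct\mm(\rd x)\,F(\ct,x)\Big].
\]
If the distinguished vertex is forgotten, $\bM[\rd t]$ becomes $\sigma(t)\,\N[\rd t]$. Bismut's decomposition (\cite[Theorem~4.5]{DL05}, stated in this form in~\cite[Theorem~2.1]{AD13}) is the identity:
\begin{equation}\label{eq:bismut}
\bM[F]=\int_0^\infty\rd h\,\re^{-\alpha h}\,\E\big[F(\wck_h)\big].
\end{equation}

\subsection{Cutting the L\'evy tree at a vertex}

\begin{lem}[Cutting lemma]\label{lem:cut}
For all $a>0$, we have:
\begin{align}
\N\Big[\sum_{y\in\ct(a)}G(\ct_y^-,\ct_y^+)\Big]&=\re^{-\alpha a}\int\N[\rd t]\;\E\big[G(\wck_a,t)\big],\label{eq:cut-level}\\
\N\Big[\sum_{y\in\Br(\ct)}G(\ct_y^-,\ct_y^+)\Big]&=\int\bM[\rd s]\int\pi(\rd r)\;\E_r\big[G(s,\ct)\big].\label{eq:cut-node}
\end{align}
\end{lem}

\begin{proof}
Let $Y$ be $\ct(a)$ or $\Br(\ct)$. The strict descendants of $y\in Y$ form a non-empty open set, so their mass $\sigma(\ct_y^+)$ is positive. With $g(s,t)=G(s,t)/\sigma(t)$, this gives:
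\[
\sum_{y\in Y}G(\ct_y^-,\ct_y^+)=\int_\ct\mm(\rd x)\sum_{y\in Y,\ y\prec x}g(\ct_y^-,\ct_y^+).
\]
We integrate under $\N$ and use~\eqref{eq:bismut}. The inner sum then runs over vertices of the spine of $\wck_h$. Let $\wck'$ denote an independent copy of $\wck$.

If $Y=\ct(a)$, the sum is empty for $h\le a$. For $h>a$ its only term is $y=a$, and the two parts are distributed as $(\wck_a,\wck'_{h-a})$. So the left side of~\eqref{eq:cut-level} is:
\[
\int_a^\infty\rd h\,\re^{-\alpha h}\,\E\big[g(\wck_a,\wck'_{h-a})\big]=\re^{-\alpha a}\int\bM[\rd t]\;\E\big[g(\wck_a,t)\big].
\]
Since $\bM[\rd t]=\sigma(t)\N[\rd t]$, this is the right side.

If $Y=\Br(\ct)$, the sum runs over those $h_i<h$ for which the root of $\ct_i$ has infinite degree. These are the atoms produced by the second term of~\eqref{eq:bN}. By Mecke's formula, the left side of~\eqref{eq:cut-node} is:
\begin{multline*}
\int_0^\infty\rd h\,\re^{-\alpha h}\int_0^h\rd b\int r\,\pi(\rd r)\,\P_r(\rd t)\;\E\big[g(\wck_b,t\vee\wck'_{h-b})\big]\\
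=\int\bM[\rd s]\int\pi(\rd r)\;\Big\{r\int\P_r(\rd t)\,\N[\rd t']\;\sigma(t')\,g(s,t\vee t')\Big\},
\end{multline*}
where we used~\eqref{eq:bismut} in each of the variables $b$ and $h-b$. By Mecke's formula for the forest $\ct=\bigvee_j\ct_j$, the term in braces is $\E_r[\sum_j\sigma(\ct_j)\,g(s,\ct)]=\E_r[G(s,\ct)]$.
\end{proof}

\section{The L\'evy tree given its height}

\subsection{The coupling and its limit}
For $h>0$, let $\ckh$ be the segment $[0,h]$, pointed at $h$, carrying the trees $\ct_i$ such that $h_i+\bH(\ct_i)\le h$. A.s.\ none of these inequalities is an equality, so $h$ is its only vertex at level $h$.

\begin{theo}[Height coupling]\label{th:height}
$\N$-a.e., $\ct$ has a unique vertex $X$ at level $\bH(\ct)$. The law of $\ckh$ is a version of the law of $(\ct,X)$ given $\bH=h$.
\end{theo}

\begin{rem}\label{rem:height}
The grafting intensity of $\ckh$ at level $h-b$ is:
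\[
\bN[\,\cdot\,;\bH\le b]=2\beta\,\N[\,\cdot\,;\bH\le b]+\int r\,\re^{-rc(b)}\,\pi(\rd r)\,\P_r(\,\cdot\,|\bH\le b).
\]
This is the intensity of~\cite[Theorem~3.3]{AD09}, which specifies the version used in~\cite{AD26}. So the two versions agree for every $h$.
\end{rem}

\begin{prop}[Local limit]\label{prop:height}
The trees $\ckh$ increase with $h$, and they converge a.s.\ to $\ck$ as $h\to\infty$.
\end{prop}

\begin{proof}
Monotonicity is clear from the definition. As soon as $h>\bH(\wck_a)$, no tree grafted below level $a$ is erased, so $\rR_a(\ckh)=\rR_a(\ck)$. Now use~\eqref{eq:lgh}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:height}}
Suppose that $\ct$ has two highest vertices. At some rational level $a<\bH(\ct)$ their ancestors differ, and either of them is a vertex $y\in\ct(a)$ with $\bH(\ct_y^-)=a+\bH(\ct_y^+)$. By~\eqref{eq:cut-level}, there is $\N$-a.e.\ no such vertex, because $\bH$ has no atom under $\N$. So $X$ is unique.

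Fix $a>0$. For $h>a$, the event $\{\bH(\wck_a)\le h\}$ says that no atom satisfies both $h_i<a$ and $h_i+\bH(\ct_i)>h$. Erasing these atoms turns $\wck_a$ into $\rC_a(\ckh)$, whence:
\begin{equation}\label{eq:erase-h}
\E\big[F(\wck_a);\,\bH(\wck_a)\le h\big]=\P\big(\bH(\wck_a)\le h\big)\,\E\big[F(\rC_a(\ckh))\big].
\end{equation}
On $\{\bH>a\}$, the ancestor of $X$ at level $a$ is the only $y\in\ct(a)$ such that $\bH(\ct_y^-)\le a+\bH(\ct_y^+)$, and $\bH(\ct)=a+\bH(\ct_y^+)$ for this $y$. Therefore~\eqref{eq:cut-level} and~\eqref{eq:erase-h} give:
\begin{align*}
\N\big[f(\bH)\,F(\rC_a(\ct,X));\,\bH>a\big]
&=\re^{-\alpha a}\int\N[a+\bH\in\rd h]\,f(h)\,\E\big[F(\wck_a);\,\bH(\wck_a)\le h\big]\\
&=\int_{(a,\infty)}w_a(\rd h)\,f(h)\,\E\big[F(\rC_a(\ckh))\big],
\end{align*}
for a measure $w_a$ which depends neither on $f$ nor on $F$. The choice $F=1$ shows that $w_a$ is the restriction to $(a,\infty)$ of the law of $\bH$. Lemma~\ref{lem:id} concludes. \qed

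\section{The L\'evy tree given its maximal vertex size}

\subsection{The coupling and its limit}
In this section $\pi\neq0$. We first check that large vertices are few.

\begin{lem}\label{lem:few}
For all $\delta>0$, the quantities $q_\delta=\N[\Delta\ge\delta]$ and $b_\delta=\bN[\Delta\ge\delta]$ are finite. A.e.\ under $\N$, under $\P_r$ and in $\wck_h$, only finitely many vertices have size at least $\delta$; so the supremum $\Delta$ is finite and attained. Finally, $\N[\Delta\in B]=0$ for each $\pi$-null set $B\subset(0,\infty)$.
\end{lem}

\begin{proof}
For $B\subset(0,\infty)$ and $n\ge1$, \eqref{eq:cut-node} and~\eqref{eq:bismut} give:
\[
\N\big[\#\{y:|y|\le n,\ \Delta_y\in B\}\big]=\pi(B)\int_0^n\re^{-\alpha h}\,\rd h\le n\,\pi(B).
\]
This proves the assertions about $\N$, with $q_\delta\le c(1)+\pi([\delta,\infty))$. The assertion about $\P_r$ follows from $q_\delta<\infty$. For $r<\delta$ we have $\P_r(\Delta\ge\delta)\le rq_\delta$, so:
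\[
b_\delta\le q_\delta\Big(2\beta+\int_{(0,\delta)}r^2\,\pi(\rd r)\Big)+\int_{[\delta,\infty)}r\,\pi(\rd r)<\infty.
\]
The assertion about $\wck_h$ follows, since the vertex $h_i$ of the spine has the same size as the root of $\ct_i$.
\end{proof}

The admissible values of the size are the elements of:
\[
D=\big\{\delta>0:\ \pi(\{\delta\})=0,\ \pi((\delta,\infty))>0\big\}.
\]
If $\pi$ has no atom, then $(0,\infty)\setminus D$ is $\pi$-null, so $\Delta\in D$ a.e.\ on $\{\Delta>0\}$. For $\delta\in D$, we have $b_\delta\ge\delta\,\pi((\delta,\infty))>0$. Let $E$ be an exponential variable of rate $\alpha$, independent of $\ck$, with $E=\infty$ if $\alpha=0$. Set:
\[
H'_\delta=\inf\{h_i:\Delta(\ct_i)\ge\delta\},\qquad H_\delta=H'_\delta\wedge E,\qquad\cknr=\wck_{H_\delta}.
\]
Take a further independent Poisson measure $\sum_j\delta_{(\ell_j,\ct'_j)}$ with intensity $\rd\ell\,\N[\rd t]$ on $\R_+\times\T$, and set:
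\[
\cf_\delta=\bigvee\big\{\ct'_j:\ \ell_j\le\delta,\ \Delta(\ct'_j)\le\delta\big\},\qquad\ckn=\cknr\circledast\cf_\delta.
\]
Since $q_\delta<\infty$, erasure shows that $\cf_\delta$ has law $\P_\delta(\,\cdot\,|\Delta\le\delta)$. Since $\N[\Delta=\delta]=0$, the vertex $H_\delta$ is the only one of size $\delta$ in $\ckn$.

\begin{theo}[Size coupling]\label{th:node}
$\N$-a.e.\ on $\{\Delta\in D\}$, $\ct$ has a unique vertex $X$ of size $\Delta(\ct)$. For $\delta\in D$, the law of $(\cknr,\cf_\delta)$ is a version of the law of $(\ct_X^-,\ct_X^+)$ given $\Delta=\delta$. In particular, $(\ct,X)$ given $\Delta=\delta$ is distributed as $(\ckn,H_\delta)$.
\end{theo}

\begin{rem}\label{rem:node}
In~\cite{ADN,AD26}, the version at $\delta\in D$ is obtained by grafting a forest with law $\P_\delta(\,\cdot\,|\Delta\le\delta)$ on an independent pointed tree with law $\bM[\,\cdot\,|\Delta\le\delta]$. By~\eqref{eq:erase-d} below and $\N[\Delta=\delta]=0$, the latter is the law of $\cknr$. So the two versions agree for every $\delta\in D$.
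\end{rem}

\begin{prop}[Local limit]\label{prop:node}
The level $H_\delta$ and the trees $\cknr$ and $\cf_\delta$ increase with $\delta\in D$. Suppose that $\pi$ has unbounded support, and let $\delta\to\infty$ in $D$. If $\alpha=0$, then $\cknr$ and $\ckn$ converge a.s.\ to $\ck$. If $\alpha>0$, then a.s.\ $\cknr=\wck_E$ for large $\delta$.
\end{prop}

\begin{proof}
Monotonicity is clear from the definitions. We have $H'_\delta\ge a$ as soon as $\delta>\Delta(\wck_a)$, so $H'_\delta\to\infty$ a.s. This settles the case $\alpha>0$. If $\alpha=0$, both trees coincide with $\ck$ up to level $H_\delta=H'_\delta$, and~\eqref{eq:lgh} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:node}}
Let $\delta\in D$, and let $\wck_h^\delta$ be $\wck_h$ after erasure of the trees with $\Delta(\ct_i)\ge\delta$. The level $H_\delta$ is determined by $E$ and the erased atoms. It is thus exponential of rate $\alpha+b_\delta$ and independent of the remaining atoms, and $\cknr=\wck^\delta_{H_\delta}$. By~\eqref{eq:bismut} and erasure:
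\begin{equation}\label{eq:erase-d}
\bM[F;\,\Delta<\delta]=\int_0^\infty\rd h\,\re^{-(\alpha+b_\delta)h}\,\E\big[F(\wck_h^\delta)\big]=\frac{\E[F(\cknr)]}{\alpha+b_\delta}\cdot
\end{equation}

Suppose that two vertices have size $\Delta(\ct)\in D$. One of them, say $y$, is not an ancestor of the other, and then $\Delta(\ct_y^-)=\Delta_y\in D$. By~\eqref{eq:cut-node}, the number of such $y$ has integral $\int\bM[\rd s]\,\pi(D\cap\{\Delta(s)\})=0$ under $\N$. So $X$ is unique.

Hence, on $\{\Delta\in D\}$, $X$ is the only $y\in\Br(\ct)$ with $\Delta(\ct_y^-)<\Delta_y$ and $\Delta(\ct_y^+)\le\Delta_y$, and any $y$ with these two properties has size $\Delta(\ct)$. Therefore~\eqref{eq:cut-node} and~\eqref{eq:erase-d} give:
\begin{align*}
\N\big[f(\Delta)\,G(\ct_X^-,\ct_X^+);\,\Delta\in D\big]
&=\int_D\pi(\rd\delta)\,f(\delta)\int\bM[\rd s]\,\ind_{\{\Delta(s)<\delta\}}\,\E_\delta\big[G(s,\ct);\,\Delta\le\delta\big]\\
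&=\int_D\pi(\rd\delta)\,\frac{\P_\delta(\Delta\le\delta)}{\alpha+b_\delta}\,f(\delta)\,\E\big[G(\cknr,\cf_\delta)\big].
\end{align*}
The choice $G=1$ identifies the measure in the last integral with the law of $\Delta$ on $D$. The identity is then the stated disintegration. \qed

\section{The L\'evy tree given its mass}

\subsection{The Doob transform}
In this section we assume that $\N[\sigma\in\rd r]=f_\sigma(r)\,\rd r$, with $f_\sigma$ continuous on $(0,\infty)$. Set $u(r)=rf_\sigma(r)$ for $r>0$, and $u(r)=0$ for $r\le0$. The process $S_h=\sum_{h_i\le h}\sigma(\ct_i)$ is a subordinator with exponent $\psi'\circ\psi^{-1}-\alpha$, and $S_h=\sigma(\wck_h)$ a.s. Applied to functions of the mass, \eqref{eq:bismut} says that $u$ is the $\alpha$-potential density of $S$:
\begin{equation}\label{eq:pot}
\int_0^\infty\rd h\,\re^{-\alpha h}\,\P(S_h\in\rd r)=\bM[\sigma\in\rd r]=u(r)\,\rd r.
\end{equation}
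The next lemma serves only to define the transform. For $\alpha=0$, the inequality is Lemma~2.4 of~\cite{KRS}, whose argument we adapt.

\begin{lem}\label{lem:u}
For all $r>0$ and $a>0$, we have $\re^{-\alpha a}\,\E[u(r-S_a)]\le u(r)$, and the left side tends to $u(r)$ as $a\to0$. Moreover $u(r)>0$.
\end{lem}

\begin{proof}
As a function of $r$, the left side is a density of $\int_a^\infty\rd h\,\re^{-\alpha h}\,\P(S_h\in\rd r)$, so the inequality holds a.e. By Fatou's lemma the left side is lower semi-continuous in $r$. The set where the inequality fails is thus open and null, hence empty. Fatou's lemma also gives the limit.

By~\eqref{eq:pot}, the integral of the left side over $a$ is the convolution $(u*u)(r)$. So $u(r)=0$ forces $(u*u)(r)=0$, and it follows that the open set $\{u>0\}$ is stable under addition. It has $0$ in its closure, since $\N[\sigma<\varepsilon]=\infty$ for all $\varepsilon>0$. Hence it is $(0,\infty)$.
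\end{proof}

Thus $x\mapsto u(r-x)$ is $\alpha$-excessive for $S$. Its Doob transform (see~\cite[Chapter~11]{CW}) is a Markov process $S^r$, started from $0$, with a lifetime $\zeta^r>0$. On $\{\zeta^r>a\}$, the law of $S^r$ on $[0,a]$ has density $\re^{-\alpha a}u(r-S_a)/u(r)$ with respect to that of $S$.

\subsection{The coupling and its limit}
Define $\ckm\in\Sp$ as follows. Its spine has length $\zeta^r$, and at each jump of $S^r$, of size $s$ say, it carries an independent tree with law $\bN[\,\cdot\,|\sigma=s]$. The same recipe produces $\ck$ from $S$, so:
\begin{equation}\label{eq:doob}
\E\big[F(\rC_a(\ckm));\,\zeta^r>a\big]=\re^{-\alpha a}\,\E\Big[F(\wck_a)\,\frac{u(r-S_a)}{u(r)}\Big].
\end{equation}

\begin{theo}[Mass coupling]\label{th:mass}
Given $\ct$, let $U$ be a leaf with law $\mm/\sigma$. The law of $\ckm$ is a version of the law of $(\ct,U)$ given $\sigma=r$. For every $r>0$, $\ckm$ is a.s.\ a compact tree of mass $r$.
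\end{theo}

\begin{prop}[Local limit]\label{prop:mass}
Suppose that $\alpha=0$ and that $u$ is non-increasing on $(0,\infty)$. For all $a,r>0$ and all measurable $F$ with values in $[0,1]$:
\[
\big|\,\E[F(\rR_a(\ckm))]-\E[F(\rR_a(\ck))]\,\big|\le\P(S_a\ge r).
\]
In particular, $\ckm$ converges in distribution to $\ck$ as $r\to\infty$.
\end{prop}

\begin{proof}
We have $\rR_a=\rR_a\circ\rC_a$ on $\{\zeta>a\}$, and $u(r-S_a)\ge u(r)$ on $\{S_a<r\}$. So~\eqref{eq:doob} gives:
\[
\E[F(\rR_a(\ckm))]\ge\E[F(\rR_a(\ck));\,S_a<r]\ge\E[F(\rR_a(\ck))]-\P(S_a\ge r).
\]
The reverse bound is the same inequality for $1-F$. The convergence follows, as $\dlgh(t,\rR_a(t))\le\re^{-a}$ by~\eqref{eq:lgh}.
\end{proof}

\begin{rem}[Other regimes]
Let $\psi_\theta=\psi(\theta+\cdot)-\psi(\theta)$. When $\psi$ and $\psi_\theta$ are conservative, their excursion measures differ on $\{\sigma<\infty\}$ by the density $\re^{-\psi(\theta)\sigma}$; see~\cite{AD12}. The super-critical and generic sub-critical corollaries in~\cite{AD26} are the three theorems above applied to a suitable $\psi_\theta$, and that reduction is unchanged.
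\end{rem}

\subsection{Proof of Theorem~\ref{th:mass}}
We group the leaves according to their ancestor at level $a$, and then use~\eqref{eq:cut-level} and~\eqref{eq:doob}:
\begin{align*}
\bM\big[f(\sigma)\,F(\rC_a);\,\zeta>a\big]
&=\N\Big[\sum_{y\in\ct(a)}F(\ct_y^-)\,f\big(\sigma(\ct_y^-)+\sigma(\ct_y^+)\big)\,\sigma(\ct_y^+)\Big]\\
&=\re^{-\alpha a}\,\E\Big[F(\wck_a)\int_0^\infty f(S_a+s)\,u(s)\,\rd s\Big]\\
&=\int_0^\infty\rd r\,u(r)\,f(r)\,\E\big[F(\rC_a(\ckm));\,\zeta^r>a\big].
\end{align*}
By~\eqref{eq:pot} and Lemma~\ref{lem:id}, the law of $\ckm$ is a version of $\bM[\,\cdot\,|\sigma=r]$. The measure $\bM$ is the law of $(\ct,U)$ multiplied by $\sigma$, and this factor does not affect the conditional laws given $\sigma$. This proves the first assertion.

Let $A_r$ be the event that $\ckm$ is not a compact tree of mass $r$, and set $p(r)=\P(A_r)$. By the first assertion, $p=0$ Lebesgue-a.e. Now fix any $r>0$. On $\{\zeta^r>a\}$, the tree $\rC_a(\ckm)$ is compact with mass $S^r_a$, by~\eqref{eq:doob}. Given this tree, the Markov property of $S^r$ shows that the part above it is a copy of $\ck^{\mathrm{mass}}_{r-S^r_a}$. Hence:
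\[
\P(A_r,\ \zeta^r>a)=\re^{-\alpha a}\,\E\big[(up)(r-S_a)\big]/u(r).
\]
By~\eqref{eq:pot}, the integral of the right side over $a$ is $(u*(up))(r)/u(r)=0$. So the left side vanishes for a.e.\ $a$. Letting $a\to0$ along such values gives $p(r)=0$. \qed

\medskip
\begin{center}\textbf{Index of notation}\end{center}
\begin{center}
\begin{tabular}{ll}
$\bH,\ \Delta,\ \sigma$ & height, maximal vertex size, mass\\
$t_y^-,\ t_y^+$ & parts of $t$ below and above the vertex $y$\\
$\rR_a,\ \rC_a$ & restriction to levels at most $a$; part below the spine vertex $a$\\
$\N,\ \P_r$ & excursion measure; law of the forest with root of size $r$\\
$\bN,\ \bM$ & grafting intensity; law of the tree pointed according to $\mm$\\
$\ck,\ \wck_h$ & Kesten tree; its part below the spine vertex $h$\\
$S,\ u$ & mass subordinator; its $\alpha$-potential density
\end{tabular}
\end{center}

\end{document}
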